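\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bRic}{\overline{\Ric}}
\newcommand{\bg}{\bar g}
\newcommand{\fg}{\breve g}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\So}{\Sigma_{O}}
\newcommand{\Sh}{\Sigma_{H}}
\newcommand{\StM}{\mathbb{M}^3_m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Static potentials and rigidity]{Static potentials and rigidity in the localized Penrose inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
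Lu and Miao proved that a suitable domain in a spatial Schwarzschild manifold is determined, among compact $3$-manifolds with nonnegative scalar curvature, by its boundary metric, its boundary mean curvature and the area of its horizon. We give a short proof of this theorem.

After attaching the Schwarzschild exterior, we differentiate the Riemannian Penrose inequality along an explicit family of metrics and obtain a positive static potential. This potential turns the jump of the second fundamental form at the corner into a holomorphic quadratic differential on a sphere. It follows that the glued metric is smooth, so the usual equality case of the Penrose inequality applies.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of a rigidity theorem of Lu and Miao \cite{LM-var} for compact $3$-manifolds with nonnegative scalar curvature. For $m>0$, write the spatial Schwarzschild manifold outside its horizon as
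$$
\StM=\{x\in\R^3 : |x|\ge m/2\},\qquad \bg=\phi^4\delta,\qquad \phi=1+\frac{m}{2|x|},
$$
and let $\bRic$ be its Ricci tensor. The theorem is the following.

\begin{theo}[\cite{LM-var}]\label{thm-main}
Let $(\Omega,\fg)$ be a compact, connected, orientable Riemannian $3$-manifold with nonnegative scalar curvature and with boundary $\So\sqcup\Sh$. Assume that
\begin{enumerate}
\item[(i)] the outward mean curvature $H$ of $\So$ is positive;
\item[(ii)] $\Sh$ is minimal, possibly disconnected, and its components are the only connected closed minimal surfaces in $(\Omega,\fg)$;
\item[(iii)] $\So$ is identified by an isometry with a convex surface $\Sigma\subset\StM$, such that $\Sigma$ and $\p\StM$ bound a compact domain $\Omega_m$, and $\bRic(\nu,\nu)\le0$ for the outward unit normal $\nu$ of $\Sigma$.
\end{enumerate}
Denote by $H_m$ the mean curvature of $\Sigma$ in $\StM$. If
\be\label{eq-equal}
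H=H_m\quad\text{and}\quad|\Sh|=16\pi m^2,
\ee
then the identification of $\So$ with $\Sigma$ extends to an isometry from $(\Omega,\fg)$ onto $(\Omega_m,\bg)$.
\end{theo}

The conditions \eqref{eq-equal} come from the localized Penrose inequality, which we recall for context only.

\begin{theo}[\cite{LM-min}]\label{thm-local}
Let $(\Omega,\fg)$ and $\Sigma$ be as in Theorem \ref{thm-main}, without assuming \eqref{eq-equal}, and let $N=(2-\phi)/\phi$. Then
\be\label{eq-local}
m+\frac1{8\pi}\int_\Sigma N(H_m-H)\,d\sigma\ge\sqrt{\frac{|\Sh|}{16\pi}},
\ee
and the two sides are equal exactly when \eqref{eq-equal} holds.
\end{theo}

Thus Theorem \ref{thm-main} says that equality in \eqref{eq-local} forces $(\Omega,\fg)$ to be the Schwarzschild domain $(\Omega_m,\bg)$.

Gluing $\Omega$ to the exterior of $\Sigma$ gives a manifold that attains equality in the Riemannian Penrose inequality. The difficulty is that its metric is only Lipschitz along $\Sigma$. We know of two earlier ways around this.

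The proof in \cite{LM-var}, which builds on Chen-Zhang \cite{CZ}, first matches the second fundamental forms. For this it uses the isometric embedding theorem of Li-Wang \cite{LW}, an evolution formula for quasi-local energy, and an extension of Theorem \ref{thm-local}. It then carries Bray's conformal flow and mass-capacity inequality \cite{Bray} over to $C^{1,1}$ metrics.

The later proof in \cite{LM-corner} is shorter and more general. It runs the conformal flow from the Lipschitz metric, and proves rigidity in the mass-capacity inequality with corners. That step involves doubling, compactifying an end, removing the resulting point singularity, and refining the Ricci flow theorem of McFeron-Sz\'ekelyhidi \cite{MS}.

The proof below involves no flow, no doubling, and no rigidity theorem for singular metrics. Apart from textbook facts, it quotes only the Penrose inequality with corners and Bray's equality statement for smooth metrics, both in their published form (Theorem \ref{thm-RPI}). We apply the inequality to the metrics $(1+t\psi)^4(g+th)$, where $\psi$ solves a linear Neumann problem. The derivative at $t=0$ shows that a certain harmonic function $V$ is positive and is a static potential on both sides of $\Sigma$. The Codazzi equation then shows that $V$ times the jump of the second fundamental form is divergence-free. This tensor is also trace-free and $\Sigma$ is a sphere, so it vanishes, and the static equations remove the corner.

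Several of these ideas have precedents. That minimizers of mass should be static is a principle of Bartnik, established in different forms in \cite{Corvino, Bartnik, AJ}. The closest work to ours is that of Shi-Wang-Yu \cite{SWY}, who proved staticity in the equality case with corners when $\Sh$ is strictly stable, and rigidity under a further condition on the shape of $\Omega$. We avoid strict stability by differentiating the least enclosing area instead of following a minimal surface. This device, together with a conformal correction that makes the constraint strict, appears in a more general form in \cite{OAI}, for smooth initial data. The vanishing of holomorphic quadratic differentials on the sphere is used as in Hopf \cite{Hopf}. Matching normal derivatives across a corner follows \cite[Lemma 4.1]{ST} and \cite{LM-corner}, and the use of $|\bRic|$ in the last step is also found in \cite{LM-corner}.

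Section \ref{sec-variation} contains the first variation argument (Proposition \ref{prop-variation}). In Section \ref{sec-rigidity} we deduce Theorem \ref{thm-main} from it.

\section{Variation of mass and enclosing area}\label{sec-variation}

Unit normals $\nu$ will always point toward infinity. The second fundamental form is $A(X,Y)=\langle\nabla_X\nu,Y\rangle$, and the mean curvature is its trace. A surface is outer minimizing if no surface enclosing it has smaller area. We use the Riemannian Penrose inequality in the following form.

\begin{theo}\label{thm-RPI}
Let $(M,g)$ be an asymptotically flat $3$-manifold with one end and mass $\m(g)$. Suppose its boundary $S$ is compact, minimal and outer minimizing.
\begin{enumerate}
\item[(a)] {\rm(\cite[Proposition 3.1]{MM}, after \cite{Miao})} Let $\Sigma$ be a closed surface in the interior of $M$ that bounds a bounded domain with $S$. Suppose $g$ is continuous, and is smooth up to $\Sigma$ with nonnegative scalar curvature on each side of $\Sigma$. If the mean curvature of $\Sigma$ from the inside is at least that from the outside, then $\m(g)\ge\sqrt{|S|/16\pi}$.
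\item[(b)] {\rm(\cite{Bray}; see also \cite[Theorem 1.1]{MM})} If $g$ is smooth with nonnegative scalar curvature and $\m(g)=\sqrt{|S|/16\pi}$, then $(M,g)$ is isometric to the spatial Schwarzschild manifold of mass $\m(g)$ outside its horizon.
\end{enumerate}
\end{theo}

From now on, the hypotheses of Theorem \ref{thm-main} are in force. We first describe the closure $E$ of $\StM\setminus\Omega_m$. If $\theta$ is the angle between $\nu$ and the radial direction, then on $\Sigma$
$$
\bRic(\nu,\nu)=m\rho^{-3}(1-3\cos^2\theta),\qquad\text{where }\rho=|x|\phi^2 .
$$
By (iii), $\cos\theta$ never vanishes. So each component of $\Sigma$ covers $S^2$ under radial projection, and is therefore a radial graph. As $\Sigma$ bounds a domain with the horizon, there is just one component. Hence $\Sigma$ is a sphere, $\cos\theta>0$, and the dilates $\lambda\Sigma$, $\lambda\ge1$, foliate $E$.

Let $H_0$ be the Euclidean mean curvature of $\Sigma$. The $\bg$-mean curvature $H_\lambda$ of $\lambda\Sigma$ at the point $\lambda x$ satisfies
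$$
\lambda\,\phi(\lambda x)^2H_\lambda=H_0(x)-\frac{4m\cos\theta(x)}{|x|\,(2\lambda|x|+m)} .
$$
The right side increases with $\lambda$, and it is positive at $\lambda=1$ since $H_m=H>0$. Consequently
\be\label{eq-leaves}
H_\lambda\ge c/\lambda\quad\text{for all }\lambda\ge1\text{ and some constant }c>0 .
\ee

Let $(M,g)$ be the result of gluing $(\Omega,\fg)$ to $(E,\bg)$ along $\So=\Sigma$. We give $M$ the smooth structure in which, near $\Sigma$,
\be\label{eq-collar}
g=ds^2+\gamma_s\quad\text{on }(-\epsilon,\epsilon)\times\Sigma,
\ee
with $s$ the signed distance to $\Sigma$. The metric $g$ is Lipschitz, and smooth up to $\Sigma$ on each side. Its mass is $m$, and its scalar curvature $R$ is nonnegative on
$$M^\circ=M\setminus(\Sigma\cup\Sh).$$

For $f\in C_c^\infty(M^\circ)$ and $b\in\R$, the Neumann problem
\be\label{eq-Neumann}
\Delta u=f\ \text{ in }M,\qquad\p_\nu u=b\ \text{ on }\Sh,\qquad u\to0\ \text{ at infinity}
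\ee
has a weak solution, by the Lax-Milgram theorem in the space $\{u\in L^6:\nabla u\in L^2\}$. Since $g$ is Lipschitz, $u\in W^{2,p}_{loc}$ for all finite $p$, so $u$ is $C^1$ across $\Sigma$. Moreover, $u$ is smooth up to $\Sigma$ on each side. Indeed, all tangential derivatives of $\gamma_s$ are Lipschitz in \eqref{eq-collar}, so tangential difference quotients show that $u|_\Sigma$ is smooth, and boundary regularity then applies on each side. Near infinity $\phi u$ is harmonic for the Euclidean metric. Thus $\phi u$ is a constant multiple of $|x|^{-1}$ up to $O(|x|^{-2})$, and this expansion can be differentiated.

In particular, there is a function $V$, with the same regularity, such that
\be\label{eq-V}
\Delta V=0\ \text{ in }M,\qquad\p_\nu V=\frac1{4m}\ \text{ on }\Sh,\qquad V\to1\ \text{ at infinity}.
\ee
On $\StM$ itself, this function is the static potential $N$. Let
$$Lh=-\Delta\tr h+\dv\dv h-\langle\Ric,h\rangle$$
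denote the linearization of the scalar curvature at $g$.

\begin{prop}\label{prop-variation}
Let $h$ be a smooth symmetric $2$-tensor and $\chi\ge0$ a smooth function, both compactly supported in $M^\circ$. If $\chi>0$ on $\supp h$, then
\be\label{eq-variation}
\int_MV\,Lh\,dv\le\int_MV\chi\,dv .
\ee
\end{prop}

\begin{rem}
The deformation used below keeps $\Sh$ minimal, but need not keep it outer minimizing. Step 3 shows that this costs only $o(t)$ in area.
\end{rem}

The rest of this section proves the proposition. Areas and integrals refer to $g$ unless another metric is indicated.

\begin{proof}[Proof of Proposition \ref{prop-variation}]
\emph{Step 1: the deformation.} Let $\psi$ solve \eqref{eq-Neumann} with $f=(Lh-\chi)/8$ and $b=0$, and define $a\in\R$ by $\phi\psi=a|x|^{-1}+O(|x|^{-2})$. For small $t\ge0$, set
$$g_t=w^4(g+th),\qquad w=1+t\psi .$$
The scalar curvature of $g_t$ on $M^\circ$ satisfies
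$$
w^5R_{g_t}=wR_{g+th}-8t\Delta_{g+th}\psi=wR+t\chi+O(t^2),
$$
where the error term vanishes outside $\supp h$. As $\chi$ has a positive lower bound on $\supp h$, we get $R_{g_t}\ge0$ for small $t$. Near infinity, $g_t=(\phi+t\phi\psi)^4\delta$ is scalar flat, and
\be\label{eq-mass}
\m(g_t)=m+2ta .
\ee

Multiplying a metric by $w^4$ changes a mean curvature $H$ to $w^{-2}(H+4\p_\nu\log w)$, and $h$ vanishes near $\Sigma\cup\Sh$. So $\Sh$ is minimal for $g_t$, because $\p_\nu\psi=0$ there. The two mean curvatures of $\Sigma$ still agree, because $\psi$ is $C^1$. Finally, all the leaves $\lambda\Sigma$ have positive $g_t$-mean curvature for small $t$. This follows from \eqref{eq-leaves}, since $h$ has compact support and $|\nabla\psi|=O(|x|^{-2})$.

\medskip

\emph{Step 2: the Penrose inequality for $g_t$.} Extend $\Omega$ by collars across its boundary. By an \emph{enclosure} we mean the reduced boundary of a set of finite perimeter which is the union of the collar behind $\Sh$ and a subset $U$ of $\Omega$. Thus $U=\emptyset$ gives $\Sh$.

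Let $S_t$ be an enclosure of least $g_t$-area. For $g_t$, the boundary $\Sh$ is minimal and $\Sigma$ is strictly mean convex. By standard regularity theory (see \cite[Theorem 1.3]{HI}) and the maximum principle, $S_t$ is a smooth closed minimal surface, and each of its components is either a component of $\Sh$ or lies in the interior of $\Omega$. The part $M_t$ of $M$ outside $S_t$ is connected, since filling in a bounded component would lower the area.

The surface $S_t$ is outer minimizing in $(M_t,g_t)$. To see this, let $S'$ enclose $S_t$. We may assume $S'$ is transverse to $\Sigma$. Let $W$ be the bounded region inside $S'$. The $g_t$-unit normal field of the leaves $\lambda\Sigma$ has positive divergence, so the divergence theorem on $W\cap E$ gives
$$|W\cap\Sigma|_{g_t}\le|S'\cap E|_{g_t}.$$
Hence the enclosure defined by $W\cap\Omega$ has $g_t$-area at most $|S'|_{g_t}$, and therefore $|S_t|_{g_t}\le|S'|_{g_t}$. Theorem \ref{thm-RPI}(a) now applies to $(M_t,g_t)$. By \eqref{eq-mass}, it gives
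\be\label{eq-RPI-t}
16\pi(m+2ta)^2\ge|S_t|_{g_t}.
\ee

When $t=0$, hypothesis (ii) rules out interior components of $S_0$. As $\Omega$ is connected and $S_0$ avoids $\Sigma$, we must have $U=\emptyset$. So $\Sh$ is the \emph{unique} enclosure of least $g$-area, and it is outer minimizing in $(M,g)$.

\medskip

\emph{Step 3: the area of $S_t$.} The metrics $g_t$ converge uniformly to $g$, and $|S_t|_{g_t}\le|\Sh|_{g_t}$, while $|S_t|\ge|\Sh|$. Hence $|S_t|\to|\Sh|$ as $t\to0$. Recall that sets of bounded perimeter in $\Omega$ subconverge in $L^1$, and that the integral of a nonnegative continuous function over the reduced boundary is lower semicontinuous under this convergence \cite{Maggi}. Any limit of the $S_t$ is thus an enclosure of least $g$-area, which must be $\Sh$.

Put $\varphi=4\psi-|h|$. Applying lower semicontinuity to $\varphi$ plus a large constant, and using $|S_t|\to|\Sh|$, we find
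$$
\liminf_{t\to0}\int_{S_t}\varphi\,d\sigma\ge\int_{\Sh}\varphi\,d\sigma=4\int_{\Sh}\psi\,d\sigma .
$$
On $\Omega$ we have $g_t\ge w^4(1-t|h|)\,g\ge(1+t\varphi-Ct^2)\,g$ for a constant $C$. Therefore
\be\label{eq-area}
\begin{split}
|S_t|_{g_t}&\ge|S_t|+t\int_{S_t}\varphi\,d\sigma-O(t^2)\\
&\ge|\Sh|+4t\int_{\Sh}\psi\,d\sigma-o(t).
\end{split}
\ee

\medskip

\emph{Step 4: the derivative at $t=0$.} Since $|\Sh|=16\pi m^2$, the terms of order zero in \eqref{eq-RPI-t} and \eqref{eq-area} cancel. Dividing by $t$ and letting $t\to0^+$, we obtain
$$16\pi ma\ge\int_{\Sh}\psi\,d\sigma .$$
Now apply Green's formula to $V$ and $\psi$. Both are $C^1$, so $\Sigma$ contributes nothing, and \eqref{eq-V} gives
$$
\frac18\int_MV(Lh-\chi)\,dv=\int_MV\Delta\psi\,dv=-4\pi a+\frac1{4m}\int_{\Sh}\psi\,d\sigma\le0 .
$$
This is \eqref{eq-variation}.
\end{proof}

\section{Rigidity of the Schwarzschild domain}\label{sec-rigidity}

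We now use Proposition \ref{prop-variation} to show that $g$ is smooth across $\Sigma$, and then appeal to Theorem \ref{thm-RPI}(b).

\begin{proof}[Proof of Theorem \ref{thm-main}]
Taking $h=0$ in \eqref{eq-variation} gives $\int_MV\chi\,dv\ge0$ for all nonnegative $\chi\in C_c^\infty(M^\circ)$. So $V\ge0$. By the strong maximum principle, $V>0$ in the interior of $M$, and in particular on $\Sigma$.

For general $h$, replace $\chi$ by $\varepsilon\chi$, let $\varepsilon\to0$, and do the same with $-h$. This gives $\int_MV\,Lh\,dv=0$. We integrate by parts and use $\Delta V=0$ to conclude that
\be\label{eq-static}
\nabla^2V=V\,\Ric
\ee
on $M^\circ$. By continuity, \eqref{eq-static} holds up to $\Sigma$ on each side.

Next we compare the second fundamental forms $A_-$ and $A_+$ of $\Sigma$ in $\Omega$ and in $E$. Let $A$ be either of them, and let $X$ be tangent to $\Sigma$. The definition of the Hessian and the Codazzi equation give
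\begin{align*}
\nabla^2V(X,\nu)&=X(\p_\nu V)-A(X,\nabla^\Sigma V),\\
\Ric(X,\nu)&=(\dv_\Sigma A)(X)-X(H).
\end{align*}
Hence \eqref{eq-static} implies
\be\label{eq-Codazzi}
\dv_\Sigma(VA)=V\,dH+d(\p_\nu V)\quad\text{on }\Sigma .
\ee
The right side of \eqref{eq-Codazzi} is the same for $A_-$ and $A_+$, because $V$ is $C^1$ and $H=H_m$. So the symmetric tensor
$$T=V(A_--A_+)$$
is divergence-free. It is also trace-free, again because $H=H_m$. In an isothermal coordinate $z$ we can write $T=\mathrm{Re}(q\,dz^2)$, and $\dv_\Sigma T=0$ says that $q$ is holomorphic. A holomorphic quadratic differential on a sphere is zero \cite{Hopf}. As $V>0$ on $\Sigma$, we conclude that $A_-=A_+$.

We pass to higher derivatives in the coordinates \eqref{eq-collar}. Write $'$ for $\p_s$, and let $A=\frac12\gamma'$, $H=\tr_\gamma A$ and $(A^2)_{ij}=A_{ik}\gamma^{kl}A_{lj}$. On each side of $\Sigma$, the tangential part of \eqref{eq-static} and the equation $\Delta V=0$ read
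\be\label{eq-system}
\begin{split}
\tfrac12\gamma''&=\Ric_\gamma+2A^2-HA-V^{-1}\big(\nabla^2_\gamma V+V'A\big),\\
V''&=-HV'-\Delta_\gamma V .
\end{split}
\ee
The right sides involve only $\gamma,\gamma',V,V'$ and their tangential derivatives. We have shown that $\gamma,\gamma',V,V'$ have the same values at $s=0$ from both sides. Differentiating \eqref{eq-system} in $s$, we see by induction that the same is true of all $s$-derivatives of $\gamma$ and $V$. Thus $g$ is smooth on $M$.

The boundary $\Sh$ is minimal, it is outer minimizing by Step 2 above, and $\m(g)=m=\sqrt{|\Sh|/16\pi}$. Theorem \ref{thm-RPI}(b) therefore provides an isometry $\Phi:(M,g)\to(\StM,\bg)$.

It remains to locate $\Phi(\Omega)$. On $E\subset\StM$, the map $\Phi$ preserves $|\bRic|=\sqrt6\,m\rho^{-3}$, which is a strictly decreasing function of $|x|$. So $\Phi$ preserves $|x|$ on $E$, and it acts on a large coordinate sphere as an element of $O(3)$. After composing with the inverse of that element, we may assume that $\Phi$ fixes this sphere pointwise, together with its outward normal. An isometry of a connected manifold is determined by its $1$-jet at a point, so $\Phi$ is the identity on $E$. Hence $\Phi$ maps $\Omega$ isometrically onto $\Omega_m$ and extends the given identification of $\So$ with $\Sigma$.
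\end{proof}

\begin{rem}
The convexity of $\Sigma$ was not used, and the condition $\bRic(\nu,\nu)\le0$ served only to show that $\Sigma$ is a radial graph. The proof therefore applies to every star-shaped $\Sigma$, a case also covered by \cite{LM-corner}. The step $A_-=A_+$ does use that $\Sigma$ is a $2$-sphere. For corners of other topology, and in dimensions up to seven, we refer to \cite{LM-corner}.
\end{rem}

\end{document}
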